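\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Long non-crossing paths and cycles beyond the ratio $2/\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of joining $n$ points in the plane by a longest
non-crossing Hamiltonian path or cycle. Earlier algorithms were measured
against the longest configuration with crossings allowed, a comparison that
cannot certify a ratio above $2/\pi$. We compare with the non-crossing
optimum instead, and prove the following.

(i) The longest non-crossing Hamiltonian path can be approximated, on every
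point set in general position, with ratio $2/\pi+\delta$ in $O(n\log n)$ time.
Here $\delta>0$ is an absolute constant, which our proof does not make explicit.
The algorithm of Dumitrescu and T\'oth has ratio $2/(\pi+1)$ and takes
$O(n^{7/3}\log n)$ time.

(ii) On dense point sets, and on random samples from a bounded density with
bounded support, the longest non-crossing Hamiltonian cycle, Hamiltonian path
and perfect matching can all be approximated with ratio $1-o(1)$ in
$n^{2+o(1)}$ time. The ratios previously known for these inputs were $2/\pi$
or tended to $2/\pi$.
\end{abstract}

\section{Introduction}

A longest Hamiltonian path on a planar point set typically passes near the
middle of the set many times, and crosses itself there. Forbidding crossings
therefore changes the problem considerably. Alon, Rajagopalan and
Suri~\cite{ARS95} introduced the non-crossing versions of the longest matching,
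Hamiltonian path and spanning tree problems, and approximated them with ratios
$2/\pi$, $1/\pi$ and $1/2$. Dumitrescu and T\'oth~\cite{DT10} raised the ratio
for paths to $2/(\pi+1)\approx 0.4829$. They also came close to $2/\pi$ for
paths when the convex hull is short relative to the optimum, and for cycles
when it has, in addition, few vertices.

These bounds come from projecting onto a random line, and they hold against the
optimum with crossings allowed. No such bound can exceed $2/\pi$. On the
vertices of a regular $n$-gon inscribed in the unit circle, the longest path
has length $(2-o(1))n$, while a non-crossing path has length at most
$\sum_{i<n}2\sin(i\pi/n)\le 4n/\pi$. To go further, the analysis must use the
fact that the optimum itself has no crossings.

\medskip
\noindent{\bf Related work.}
For spanning trees, comparison with the non-crossing optimum has led to the
ratios $0.519$~\cite{Bi20} and $0.546$~\cite{CHK22}. For paths we know of no
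published improvement on~\cite{DT10}. Aloupis et al.~\cite{ABB24} constructed
arbitrarily large point sets whose longest path or cycle is non-crossing. We
borrow the averaging over directions from~\cite{ARS95}, and the construction of
alternating paths from Abellanas et al.~\cite{AGH99}. The ideas of growing a
path from both ends and of inserting exterior points last are from~\cite{DT10}.

\medskip
\noindent{\bf Definitions and notations.}
Throughout, $S$ is a set of $n$ points in the plane, no three collinear, and
$D$ is its diameter. Algorithms run on a real RAM. Two segments \emph{cross} if
they are not collinear and have a common point interior to both. We write
$L(G)$ for the total edge length of a geometric graph $G$. Let $H^*$, $Q^*$ and
$M^*$ be a longest non-crossing Hamiltonian path, Hamiltonian cycle and (not
necessarily perfect) matching of $S$. Taking alternate edges gives
\begin{equation}\label{eq:match}
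L(H^*)\le 2L(M^*),\qquad L(Q^*)\le 2L(M^*)+D .
\end{equation}

For $X\subseteq S$ and a unit vector $u$, put
\[
V_X(u)=2\min_{\tau\in\mathbb R}\sum_{p\in X}|\ip pu-\tau|,\qquad V(u)=V_S(u).
\]
The minimum is attained at a median. In \emph{coordinates for $(X,u)$}, the
$x$-axis has direction $u$, and the $y$-axis avoids $S$ and splits $X$ as evenly
as possible. Then $2\sum_{p\in X}|x_p|\ge V_X(u)$. After an infinitesimal
rotation of $u$ we may assume that all $x$-coordinates are distinct.

When we put a measure on segments, a segment $e=pq$ is an ordered pair of
possibly equal points, and $\ip eu=\ip{q-p}u$. Limits of measures are weak
limits. Crossing is an open condition. So if $\mu$ is a limit of measures
carried by the edge sets of non-crossing graphs, then no two members of
$\supp\mu$ cross.

Call $S$ \emph{$(\alpha,k)$-diffuse} if every axis-parallel square of side $D/k$
contains at most $\alpha n/k^2$ points of $S$. A \emph{dense} set, one in which
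$D$ is $O(\sqrt n)$ times the smallest distance, is
$(O(1),\lfloor\sqrt n\rfloor)$-diffuse. By the Chernoff bound, $n$ independent
samples from a fixed bounded density with bounded support are
$(O(1),\lfloor n^{1/3}\rfloor)$-diffuse with high probability.

We prove two theorems.

\begin{theorem}\label{T1}
There is an absolute constant $\delta>0$ such that, for every $S$, a
non-crossing Hamiltonian path $H$ with $L(H)\ge(\frac2\pi+\delta)L(H^*)$ can be
computed in $O(n\log n)$ time.
\end{theorem}

\begin{theorem}\label{T2}
There is an algorithm that computes a non-crossing Hamiltonian cycle $Q$ in
$n^{2+o(1)}$ time and has the following property. For all $\alpha\ge1$ and
$\eps>0$ there is a $k_0$ such that, if $S$ is $(\alpha,k)$-diffuse for some
$k\ge k_0$, then:\\
{\rm (i)} $L(Q)\ge(1-\eps)L(Q^*)$.\\
{\rm (ii)} Deleting any edge of $Q$ leaves a path of length at least
$(1-\eps)L(H^*)$.\\
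{\rm (iii)} For even $n$, one of the two perfect matchings in $Q$ has length at
least $(1-\eps)L(M^*)$.
\end{theorem}

Both proofs use compactness, and give no numerical value for $\delta$ or $k_0$.
We do not obtain an approximation scheme for arbitrary point sets.

\section{The Hamiltonian path}

This section contains the proof of Theorem~\ref{T1}. We construct two paths.
The first is long in one direction. The second alternates between points near a
center and points far from it. We show that if the first is not long enough,
then $H^*$ has its edges concentrated at one point, and the second is long.

Both paths are obtained by peeling a set from the outside, as in~\cite{AGH99}.
Let $Y\subseteq S$ with $|Y|\ge2$, and let the \emph{current vertex} $v$ be a
vertex of $\conv(Y)$. A \emph{step} adds an edge $vw$, where $w$ is a vertex of
$\conv(Y\setminus\{v\})$ and $vw$ meets this hull only at $w$. Then $v$ is
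deleted from $Y$, and $w$ becomes current. There is always a choice for $w$,
and there are at least two if $|Y|\ge3$. All later edges lie in
$\conv(Y\setminus\{v\})$, so steps never create a crossing. In particular, we
may \emph{walk} along the boundary of $\conv(Y)$, one edge per step.

Suppose that $Y$ has points on both sides of a vertical line $\ell$. If the
highest point of $\ell\cap\conv(Y)$ is not in $Y$, the hull edge containing it
is the \emph{top bridge} of $Y$. The \emph{bottom bridge} is defined likewise.

\begin{lemma}\label{L1}
Let $v\in Y$ be an endpoint of the top bridge of $Y$, or the highest point of
$\ell\cap\conv(Y)$. If $Y\setminus\{v\}$ has a top bridge $e$, then one can
step from $v$ to either endpoint of $e$.
\end{lemma}
\begin{proof}
If $v$ were below the line of $e$, then $e$ would be the top bridge of $Y$,
contrary to the hypothesis on $v$. So $v$ is strictly above this line, which
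supports $\conv(Y\setminus\{v\})$.
\end{proof}

We call these \emph{bridge steps}. They can be repeated, with a free choice of
the side of each new vertex, as long as unvisited points remain on both sides.
The same holds for bottom bridges. With the deletion-only convex hull structure
of~\cite{HS92}, each construction in this section takes $O(n\log n)$ time.

An alternating path loses length at its two ends, and the ends may be far from
the separating line. The next two lemmas prevent this. Given $\rho$, call a
point $p$ \emph{light} if $|x_p|\le\rho$, and \emph{heavy} otherwise.

\begin{lemma}\label{L2}
Let $Y$ have at most $m$ heavy points and at least $10m$ light points, where
$m\ge1$, and let $v$ be a light vertex of $\conv(Y)$. There is a sequence of
steps from $v$ that visits all of $Y$, ends at a light point, and never joins
two heavy points on the same side of the $y$-axis.
\end{lemma}
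\begin{proof}
If there is a heavy point, then there is a heavy hull vertex. Walk towards the
one that is fewest edges away, and stop one edge before it. This deletes fewer
than half of the light points. Say that this heavy vertex is on the left. The
current vertex is an endpoint of a bridge over a vertical line that separates
the left heavy points from all other points. Make bridge steps over this line,
alternating sides, until the last left heavy point is reached. This deletes at
most $m$ light points. Then step to the leftmost remaining point, which is
light.

At least $4m$ light points remain. If heavy points remain on the right, repeat
the procedure; at least $m$ light points survive it. Finish with arbitrary
steps.
\end{proof}

\begin{lemma}\label{L3}
For every unit vector $u$, a non-crossing Hamiltonian path of length at least
$(1-O(1/\log n))V(u)$ can be computed in $O(n\log n)$ time.
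\end{lemma}
\begin{proof}
Assume $n\ge200$ and use coordinates for $(S,u)$. Let $a_1\ge\dots\ge a_n$ be
the numbers $|x_p|$, and let $A$ be their sum. Choose $m\le n/100$ to minimize
$ma_m$, and put $\rho=a_m$. Since $A\ge\sum_{j\le n/100}m\rho/j$, we have
$m\rho=O(A/\log n)$. Fewer than $m$ points are heavy.

There is a line through a left light point $r$ and a right light point $b$ that
has exactly $5m$ light points of each side strictly above it. Indeed, for a
given slope, take the $(5m+1)$-st highest line through a left light point, and
the same on the right. These two lines exchange their order as the slope goes
from $-\infty$ to $\infty$, so they coincide for some slope. Such a cut of two
separated sets can be found in linear time~\cite{Me85,SZ08}.

Apply Lemma~\ref{L2}, starting at $r$, to $r$ and the points above the line
$rb$. Now let $Y$ be the set of points on or below this line. Its top bridge
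over the $y$-axis is $rb$. Starting again at $r$, make bridge steps in $Y$,
alternating sides. The sizes of the two sides always differ by at most $m+1$.
So we can continue until the current vertex is light and exactly $10m$ light
points remain in $Y$. Complete this part by Lemma~\ref{L2}.

The hulls of the two parts meet only at $r$, so together the parts form a
non-crossing Hamiltonian path. An edge $pq$ that crosses the $y$-axis has length
at least $|x_p|+|x_q|$. Every other edge comes from Lemma~\ref{L2} and has a
light endpoint, so its length is at least $|x_p|+|x_q|-2\rho$. There are at most
$22m$ such edges, and both ends of the path are light. The length is therefore
at least $2A-46m\rho$, and $2A\ge V(u)$.
\end{proof}

For the second path, fix a point $c$ in the plane and write $r_p=|pc|$. Let
$z\in S$ be farthest from $c$, and let $0<\rho<r_z$. Let $I$ be the set of
points of $S$ in the closed disk of radius $\rho$ about $c$. Let $W$ be the
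smallest closed wedge with apex $z$ that contains this disk.

\begin{lemma}\label{L4}
For every $O\subseteq S\setminus W$ with $|O|\le|I|$, a non-crossing
Hamiltonian path of length at least $2\sum_{p\in O}(r_p-\rho)$ can be computed
in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
The set $S\setminus\{z\}$ lies in an open halfplane whose boundary contains $z$.
Sort it by angle around $z$. Let $O_1$ and $O_2$ be the parts of $O$ before and
after $W$. Let $I_1$ be the first $|O_1|$ points of $I$, and $I_2$ the last
$|O_2|$. Cut the order into a prefix $X_1\supseteq O_1\cup I_1$ and a suffix
$X_2\supseteq I_2\cup O_2$. The hulls of $X_1\cup\{z\}$ and $X_2\cup\{z\}$ meet
only at $z$. We peel each of these sets from $z$, arbitrarily if
$O_j=\emptyset$.

Otherwise, some line through $z$ and no other point of $S$ separates $I_j$ from
$O_j$. After a rotation, Lemma~\ref{L1} applies to this line and to $z$. Make
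bridge steps on the side of $I_j$ until a point of $I_j$ is reached, then on the
other side until a point of $O_j$ is reached, and so on. After the last point
of $I_j$, finish arbitrarily. The path visits $z,i_1,o_1,\dots,i_l,o_l$ in this
order, where $I_j=\{i_1,\dots,i_l\}$ and $O_j=\{o_1,\dots,o_l\}$. By the
triangle inequality and $r_z\ge r_{o_l}$, its length is at least
$2\sum_{p\in O_j}(r_p-\rho)$.
\end{proof}

\noindent Algorithm {\bf A1}:\\
{\sc Step 1.} Among $\lceil\log n\rceil$ equally spaced directions, find a $u$
that maximizes $V(u)$. Compute a path $H_1$ for $u$ by Lemma~\ref{L3}.\\
{\sc Step 2.} Consider the four points $c$ each of whose coordinates has rank
$\lceil n/3\rceil$ or $\lceil 2n/3\rceil$ among the corresponding coordinates of
$S$. For each, put $R=\sum_{p\in S}r_p$ and $\rho=R/(100n)$. Apply
Lemma~\ref{L4} to the set $O$ of the $\min(|I|,|S\setminus W|)$ points of
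$S\setminus W$ farthest from $c$. Let $H_2$ be the longest of the four paths.\\
{\sc Step 3.} Return the longer of $H_1$ and $H_2$.

\smallskip
Medians take linear time, so {\bf A1} runs in $O(n\log n)$ time. Place the
origin at a coordinatewise median of $S$, and let $u_1,u_2$ be the coordinate
directions. Then $2\sum_p|p|\le V(u_1)+V(u_2)$ and
$|V(u)-V(u')|\le2|u-u'|\sum_p|p|$. Hence
\begin{equation}\label{eq:H1}
L(H_1)\ge(1-O(1/\log n))\max_uV(u).
\end{equation}
The analysis uses the following standard fact twice.

\begin{lemma}\label{L5}
A sequence of probability measures $\lambda$ on $\mathbb R/\pi\mathbb Z$ with
$\max_\varphi\int|\cos(\theta-\varphi)|\,d\lambda(\theta)\le2/\pi+o(1)$
converges to the uniform measure.
\end{lemma}
\begin{proof}
For a subsequential limit, the integral is a continuous function of $\varphi$
that is at most $2/\pi$ and has mean $2/\pi$. So it is constant. The Fourier
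coefficients $\frac2\pi(-1)^{j+1}/(4j^2-1)$ of $|\cos|$ are all nonzero, so the
limit is uniform.
\end{proof}

It suffices to find $\delta>0$ and $n_0$ such that {\bf A1} has ratio
$2/\pi+\delta$ for $n\ge n_0$, since smaller inputs can be solved by exhaustive
search. Suppose that there are none. Then there is a sequence of sets $S$ with
$n\to\infty$ on which the output has length at most $(2/\pi+o(1))L(H^*)$. Scale
each set so that $L(H^*)=n$, and keep the origin as above. By~\eqref{eq:H1},
\begin{equation}\label{eq:V}
\max_uV(u)\le(2/\pi+o(1))n .
\end{equation}
In particular $\sum_p|p|\le0.7n$ for large $n$. More than half of the points
therefore lie within distance $2$ of the origin. So the lower median $\med(u)$
of the numbers $\ip pu$ satisfies $|\med(u)|\le2$.

For an edge $e=pq$, let $d_u(e)$ be the distance from $\med(u)$ to the interval
between $\ip pu$ and $\ip qu$. Then
$|\ip pu-\med(u)|+|\ip qu-\med(u)|=|\ip eu|+2d_u(e)$. Summing over $H^*$,
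\begin{equation}\label{eq:sum}
V(u)\ge\sum_{e\in H^*}|\ip eu|+2\sum_{e\in H^*}d_u(e).
\end{equation}
The mean of the first sum over all $u$ is $2n/\pi$. By~\eqref{eq:V}, the mean
of the second sum is $o(n)$.

The uniform probability measures on the edges of $H^*$ have bounded first
moments. Pass to a subsequence along which they converge to a probability
measure $\mu$. No two members of $\supp\mu$ cross. Two further properties hold.

\smallskip
\emph{{\rm(a)} Any two members of $\supp\mu$ intersect.} Suppose that two are
disjoint. Then they have neighborhoods whose members project at least
$\gamma>0$ apart, for all $u$ in some arc. Each neighborhood contains
$\Omega(n)$ edges of $H^*$. For each $u$ in the arc, all edges in one of the
neighborhoods have $d_u(e)\ge\gamma/2$. So the second sum in~\eqref{eq:sum} has
mean $\Omega(n)$, a contradiction.

\smallskip
\emph{{\rm(b)} The nondegenerate segments of any fixed direction have
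$\mu$-measure zero.} Give mass $|e|/n$ to the direction of each edge $e$ of
$H^*$. By \eqref{eq:V}, \eqref{eq:sum} and Lemma~\ref{L5}, these measures tend
to the uniform one. If (b) failed for some direction, every open arc around it
would have mass bounded below in the limit, independently of the arc.

\smallskip
We claim that \emph{some point $c_0$ is an endpoint of $\mu$-almost every
segment}. If almost all segments are degenerate, this follows from (a).
Otherwise, let $\mu'\ne0$ be the restriction of $\mu$ to the nondegenerate
segments. The members of $\supp\mu$ that contain a given point in their
interior are collinear, so they have measure zero by (b). Hence, for
$\mu'\times\mu'$-almost every pair, the two segments are not parallel, and
neither has an endpoint in the interior of the other. They intersect without
crossing, so they share an endpoint.

By Fubini's theorem, $\mu'$-almost every $e$ shares an endpoint with
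$\mu'$-almost every segment. In particular, some point $c_0$ is an endpoint of
all segments in a set $F\subseteq\supp\mu$ with $\mu'(F)>0$. By (b), every
subset of $F$ of full measure contains infinitely many directions. So a segment
that shares an endpoint with almost all members of $F$ has $c_0$ as an
endpoint. A degenerate member of $\supp\mu$ lies on all members of $F$ by (a),
so it equals $c_0$. This proves the claim.

The degrees in $H^*$ are at most $2$. So at least $(1/2-o(1))n$ points of $S$
lie within distance $o(1)$ of $c_0$. Any $(1/2-o(1))n$ consecutive ranks include
$\lceil n/3\rceil$ or $\lceil2n/3\rceil$. Hence one of the four points $c$ in
{\sc Step 2} is within $o(1)$ of $c_0$. We examine the path built for this $c$.
Since $2R\ge L(H^*)=n$, we have $\rho\ge1/200$, and so $|I|\ge(1/2-o(1))n$.

Move $\tau$ from $\med(u)$ to $\ip cu$, a distance of $O(1)$. Except on a final
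stretch of length $o(1)$, at least $(1/2-o(1))n$ points project ahead of $\tau$,
so $\sum_p|\ip pu-\tau|$ grows at rate $o(n)$. On the final stretch the rate is
at most $n$. Thus, uniformly in $u$,
\[
2\sum_{p\in S}|\ip{p-c}u|\le V(u)+o(n)\le(2/\pi+o(1))\cdot2R .
\]
By Lemma~\ref{L5}, the directions of the vectors $p-c$, weighted by $r_p/R$,
become uniformly distributed. Every point outside $O$ is of one of three kinds,
and we bound the sum of $r_p$ over each.
\begin{itemize}
\item Points with $r_p\le10\rho$ contribute at most $0.1R$.
\item A point of $W$ is within $|pz|\rho/r_z\le2\rho$ of the line $zc$. If also
$r_p>10\rho$, then $p-c$ makes an angle of at most $\arcsin(1/5)$ with this
line. Such points contribute at most $(\frac2\pi\arcsin\frac15+o(1))R$, which is
less than $0.13R$ for large $n$.
\item Points outside $W\cup O$ exist only if $|O|=|I|$. There are then at most
$n-2|I|=o(n)$ of them, each with $r_p\le R/|O|=O(R/n)$. They contribute $o(R)$.
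\end{itemize}
Also $\rho|O|\le0.01R$. By Lemma~\ref{L4}, for large $n$,
\[
L(H_2)\ge2(0.76-o(1))R\ge\tfrac34L(H^*).
\]
Since $3/4>2/\pi$, this contradicts the choice of the sequence.
Theorem~\ref{T1} is proved.

\section{The Hamiltonian cycle}

We turn to Theorem~\ref{T2}, and assume $D=1$. The plan is to capture almost
all of $M^*$ in a bounded number of disjoint convex cells, with nearly parallel
edges in each. The algorithm guesses the cells, together with a small cycle
that passes by all of them. It then fills each cell with a long zigzag.

Each zigzag must have prescribed ends. Let $h$ be the largest size of a subset
of $S$ in convex position. Let $\sigma(\eta)$ be the largest number of points of
$S$ in a closed strip of width $2\eta$.

\begin{lemma}\label{L6}
Let $a,b$ be distinct vertices of $\conv(Y)$, where $Y\subseteq S$, and put
$X=Y\setminus\{a,b\}$. For every unit vector $u$ and $0<\eta\le1/2$, one can
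compute in $O(n^2)$ time a non-crossing Hamiltonian path of $Y$ from $a$ to $b$
of length at least
\[
V_X(u)-O\bigl(\eta n+\sigma(\eta)+h\,\eta^{-1}\log\eta^{-1}\bigr).
\]
\end{lemma}
\begin{proof}
We make steps from two ends, initially $a$ and $b$, and never step onto the
other end. When only the two ends remain in $Y$, we join them. The resulting
path is non-crossing. To \emph{finish} means to complete it by arbitrary steps.
This is possible because there are two choices whenever $|Y|\ge3$.

We may assume $|X|\ge2$. Use coordinates for $(X,u)$, so that $|x_p|\le1$ for
all $p$, and let $\ell$ be the $y$-axis. Whenever some side of $\ell$ contains
no point of $Y$ other than the ends, we finish. Until then we work in rounds.
Each round starts by choosing a vertex $g$ of $\conv(Y)$.

\smallskip
\emph{Case 1: some hull vertex $g$ has $|x_g|\le\eta$.} Replace $\ell$ by the
vertical line through $g$. By symmetry, assume that $g$ is the lowest point of
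$\ell\cap\conv(Y)$.

\smallskip
\emph{Case 2: there is no such vertex.} Let $\Delta$ be the length of
$\ell\cap\conv(Y)$. If $\Delta\le\eta^2$, finish. Otherwise choose a side of
$\ell$ towards which the lines of the two bridges do not converge. Let $g$ be
the endpoint of the bottom bridge on that side.

\smallskip
If $g$ is not an end, walk one end to $g$ along the arc of the hull that avoids
the other end. Call the end at $g$ the fixed end, and call the other end $s$.
If $g$ is now an endpoint of the top bridge, the round is over. If not, walk
$s$ along the hull, avoiding $g$, until it first meets an endpoint of the top
bridge. Then make bridge steps with $s$, alternating sides, until $g$ is an
endpoint of the top bridge of $Y\setminus\{s\}$. One arbitrary step of $s$ ends
the round. In either event, a round ends with $g$ on the top bridge of $Y$.
This cannot happen in Case~1, where $g\in\ell$. So such a round is the last.

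Consider two consecutive rounds in Case~2. In the first, $g$ lies at least
$\Delta$ below the line of the top bridge. At the start of the second, the top
bridge is $pg$, where $p$ is on or below that line and $|x_p|>\eta$. So the top
bridge has moved down along $\ell$ by at least
$\Delta|x_p|/(|x_p|+|x_g|)\ge\eta\Delta$. The bottom bridge can only rise. Thus
$\Delta$ is multiplied by at most $1-\eta$, and the number of rounds is
$T=O(\eta^{-1}\log\eta^{-1})$.

We next bound $|Y|$ at the moment we finish. Suppose that $\Delta\le\eta^2$ in
Case~2. The vertical gap between the two bridge lines is affine in $x$, equals
$\Delta$ at $0$, and is nonnegative at $\pm\eta$. So it is at most
$\Delta+\Delta/\eta\le2\eta$ for $|x|\le1$, and $|Y|\le\sigma(\eta)$.

Suppose instead that one side is exhausted. The difference between the sizes of
the two sides is initially at most $3$. It changes by $O(h)$ in each round, and
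by at most $2\sigma(\eta)$ when $\ell$ is replaced. So
$|Y|=O(Th+\sigma(\eta))$.

Consequently all but $O(Th+\sigma(\eta))$ edges are alternating bridge steps.
Such an edge $pq$ has length at least $|x_p|+|x_q|-2\eta$. Any other edge has
length at least $|x_p|+|x_q|-2$. Every point of $X$ has degree $2$, and the
bound follows. After sorting, each hull can be recomputed in $O(n)$ time.
\end{proof}

We also use the following consequence of~\cite[Lemma~2.1]{HKRT08}, stated
in~\cite{DT10}.

\begin{lemma}[\cite{HKRT08,DT10}]\label{L7}
Let $q$ lie outside the convex hull of a simple polygon with at most $n$
vertices, all points being in general position. In $O(n)$ time one can find an
edge $pp'$ whose replacement by $pq$ and $qp'$ gives a simple polygon. The new
polygon is longer.
\end{lemma}

A \emph{frame} on a finite set $Z$ consists of three things:
\begin{itemize}
\item a subdivision of $\conv(Z)$ into convex polygonal \emph{cells}, with
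vertex set $Z$;
\item a Hamiltonian cycle of the graph of this subdivision;
\item an injective assignment to each cell of one of its sides that lies on the
cycle.
\end{itemize}

\noindent Algorithm {\bf A2}:\\
{\sc Step 1.} Put $N=\lceil(\log n)^{1/5}\rceil$. Divide a unit square
containing $S$ into $N\times N$ boxes, and select one point of $S$ from each
nonempty box.\\
{\sc Step 2.} Do the following for every frame on a set $Z$ of selected points.
For each cell, with assigned side $ab$, apply Lemma~\ref{L6} to $a$, $b$ and
the points of $S$ inside the cell. Try $N$ equally spaced directions and all
$\eta\in\{1/2,\dots,1/(N+1)\}$, and replace $ab$ by the longest path found.
Then insert the points outside $\conv(Z)$ by Lemma~\ref{L7}.\\
{\sc Step 3.} Return the longest cycle found, or any non-crossing Hamiltonian
cycle if there is no frame.

\smallskip
A path that replaces $ab$ meets the boundary of its cell only at $a$ and $b$,
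so the cycle stays non-crossing. To order the exterior points, repeatedly
remove from $S$ a hull vertex that is not in $\conv(Z)$, and insert the points
in the reverse order. Each is then outside the hull of the current polygon.
There are $2^{O(N^4)}=n^{o(1)}$ frames, so {\bf A2} takes $n^{2+o(1)}$ time.

The analysis rests on two lemmas about limit measures. The first proof uses the
fact that the ends of disjoint planar segments form a null set. This is known,
and it fails in three dimensions~\cite{La71}; we include the short argument.

\begin{lemma}\label{L8}
Let $\mu$ be a finite measure on segments, with bounded support. Suppose that
no two members of $\supp\mu$ cross, and that the distributions of both
endpoints are absolutely continuous. For every $\eps>0$ there are pairwise
disjoint compact convex sets $K_1,\dots,K_f$ and unit vectors $u_1,\dots,u_f$
such that
\[
\sum_{j=1}^f\int_{e\subseteq K_j}|\ip e{u_j}|\,d\mu\ \ge\ \int|e|\,d\mu-\eps .
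\]
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of nondegenerate members of $\supp\mu$. The other
segments contribute nothing to the integrals. We shall discard part of $\Sigma$
four times, each time of arbitrarily small measure.

For $e\in\Sigma$, the interiors of the members of $\Sigma$ collinear with $e$
form an open subset of their line. The component that contains the interior of
$e$ is the \emph{track} $J(e)$. Distinct tracks are disjoint, since a common
point of two non-collinear tracks would be a crossing in $\Sigma$.

The ends of $J(e)$ are Borel functions of $e$. Indeed, $J(e)$ extends more than
a given length beyond an endpoint of $e$ if and only if, for some $i$, a chain
of at most $i$ members of $\Sigma$, starting with $e$ and with consecutive
overlaps of length at least $1/i$, extends at least $1/i$ further still. For
each $i$ this is a closed condition. By Lusin's theorem we may restrict to a
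compact set $\mathcal K\subseteq\Sigma$ on which $J$ is continuous. The tracks
of its members form a compact family $\mathcal J$, where the distance between
tracks is the larger distance between corresponding ends.

The ends of the tracks in $\mathcal J$ form a null set. It suffices to prove
this for the tracks in a small closed neighborhood of one track, which we take
to be horizontal and centered at the origin. All of them span some slab
$|x|\le\lambda$. Each is determined by its height $y$ at $x=0$; let $s(y)$ be
its slope. Disjointness gives $|s(y)-s(y')|\le|y-y'|/\lambda$. So the map
$(x,y)\mapsto(x,y+xs(y))$ is Lipschitz on bounded sets. The ends are the image
of a compact set that meets each horizontal line in at most two points. That
set is null by Fubini's theorem, and so is its image.

By absolute continuity, both endpoints of almost every $e\in\mathcal K$ lie in
the open segment $J(e)$. After shrinking $\mathcal K$, and $\mathcal J$ with it,
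there is an $\eta>0$ such that $J(e)$ extends at least $4\eta$ beyond both
endpoints of every $e\in\mathcal K$. For a track $J$, let $J^-$ be the closed
segment obtained by removing length $\eta$ at each end.

Fix a small $\beta\le\eta/10$. Partition $\mathcal J$ into finitely many Borel
sets of diameter at most $\beta$. Pass to compact subsets $\mathcal J_i$ of
these that carry almost all of the measure. The sets
$U_i=\bigcup_{J\in\mathcal J_i}J^-$ are compact and pairwise disjoint. So their
mutual distances exceed $2d$ for some $d>0$.

Fix $i$, and choose coordinates in which one track of $\mathcal J_i$ joins
$(0,0)$ to $(l,0)$. Consider the slab $2\eta\le x\le l-2\eta$. It is spanned by
$J^-$ for every $J\in\mathcal J_i$, and it contains every $e\in\mathcal K$ with
$J(e)\in\mathcal J_i$. Within the slab the tracks are linearly ordered by their
height at $x=l/2$. This height is continuous and injective on the compact set
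$\mathcal J_i$. Hence tracks of nearly equal height are uniformly close.

We can therefore cover almost all of the measure by finitely many disjoint
closed intervals of heights, so short that tracks belonging to one interval are
within vertical distance $d$ throughout the slab. For each interval that
contains a height, let $K$ be the closed part of the slab between its lowest
and highest tracks. This set is convex, lies within distance $d$ of $U_i$, and
contains all members of $\mathcal K$ on these tracks. Sets $K$ from the same
$i$ are disjoint by the ordering. Sets from different $i$ are disjoint by the
choice of $d$. Finally, with $u=(1,0)$, each of these segments satisfies
$|\ip eu|\ge|e|-2\beta$.
\end{proof}

\begin{lemma}\label{L9}
Let $\nu$ be an absolutely continuous probability measure in the plane. Let
$K_1,\dots,K_f$ be pairwise disjoint compact convex sets of positive
$\nu$-measure, and let $\eps>0$. There is a frame with vertices in $\supp\nu$
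and distinct cells $F_1,\dots,F_f$ such that $\nu(K_j\setminus\inte F_j)<\eps$
for all $j$. It remains a frame under all sufficiently small perturbations of
its vertices.
\end{lemma}
\begin{proof}
Call a Lebesgue density point of $\supp\nu$ an \emph{anchor}. Then $\nu$-almost
every point is an anchor, and every neighborhood of an anchor contains a set of
anchors of positive area. So there is a countable dense set of anchors in
general position. Boundaries of convex sets are null. Hence the convex hull
$P_j$ of finitely many of these anchors in $K_j$ is a polygon with
$\nu(K_j\setminus P_j)<\eps/2$. Triangulate the rest of $\conv(\bigcup P_j)$
without new vertices. This gives a connected plane graph $G$ whose bounded
faces and outer boundary are strictly convex polygons.

Let $\varphi>0$ be less than a third of the smallest angle in $G$. Draw a
circle of small radius $r$ about each vertex. For each edge at that vertex,
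mark the two points of the circle at angle $\pm\varphi$ from the edge, and call
them \emph{ports}. Form cells of three kinds:
\begin{itemize}
\item for each vertex, the convex hull of the ports around it (a \emph{hub});
\item for each edge, the rectangle spanned by its four ports (a
\emph{corridor});
\item for each bounded face, the polygon spanned by the ports inside it.
\end{itemize}
Call a side of a hub a \emph{corner chord} if its ports belong to different
edges. A cell of the third kind is its face with the sides moved inward and the
corners cut off by corner chords. The outer boundary arises in the same way,
with the sides moved outward. So the cells tile a convex polygon.

The hubs and the corridors of a spanning tree of $G$ together form a
topological disk. Its boundary is a Hamiltonian cycle on the ports. It consists
of all corner chords, the long sides of the tree corridors, and the short sides
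of the other corridors. Assign to each corridor one of its sides on this cycle.
Every other cell has at least two corner chords, and each corner chord borders
at most two cells. By Hall's theorem these cells can be assigned distinct
corner chords. We now have a frame.

All angles of the cells and of the outer boundary lie in $(0,\pi)$ and do not
depend on $r$. All sides have length $\Omega(r)$. So there is a $\kappa>0$,
independent of $r$, such that moving each port by at most $2\kappa r$ preserves
the frame. The vertices of $G$ are density points. Hence, for small $r$, each
port can be moved by at most $\kappa r$ to a point of $\supp\nu$. For small $r$
the cell $F_j$ arising from $P_j$ also satisfies
$\nu(P_j\setminus\inte F_j)<\eps/2$.
\end{proof}

We can now analyze {\bf A2}. Fix $\alpha$, and take any sequence of
$(\alpha,k)$-diffuse sets $S\subseteq[0,1]^2$ of diameter $1$ with
$k\to\infty$. Note that $n\ge k^2/\alpha\to\infty$. A convex curve in the unit
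square meets $O(k)$ squares of the grid of side $1/k$. A strip of width $2\eta$
meets $O(\eta k^2+k)$ of them. So
\begin{equation}\label{eq:hs}
h=O(\alpha n/k),\qquad \sigma(\eta)=O\bigl(\alpha(\eta+1/k)n\bigr).
\end{equation}
For a suitable fixed $\eta$ and large $k$, at most half of the points are within
$\eta$ of any line. Thus $V(u)=\Omega(n)$. By Lemma~\ref{L3}
and~\eqref{eq:match}, $L(M^*)=\Omega(n)$. It now suffices to prove that
\begin{equation}\label{eq:goal}
L(Q)\ge2L(M^*)-o(n)
\end{equation}
along every such sequence. Indeed, by~\eqref{eq:match}, the three ratios in
Theorem~\ref{T2} are then $1-o(1)$ along every sequence, and the existence of
$k_0$ follows.

Give mass $1/n$ to each point of $S$ and to each edge of $M^*$. To
prove~\eqref{eq:goal}, we may pass to a subsequence along which these measures
converge to $\nu$ and $\mu$, respectively. A square of side $s\ge1/k$ contains
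at most $4\alpha s^2n$ points, so $\nu$ is absolutely continuous. Since $M^*$
is a matching, the two endpoint distributions of $\mu$ add up to at most $\nu$.
Also $L(M^*)/n\to\int|e|\,d\mu$, and no two members of $\supp\mu$ cross.

Fix $\eps>0$. Take $K_j$ and $u_j$ from Lemma~\ref{L8}, omitting the sets of
$\nu$-measure zero. Apply Lemma~\ref{L9} with $\eps/f$ in place of $\eps$. All
segments have length at most $1$, so
\[
\sum_j\int_{e\subseteq\inte F_j}|\ip e{u_j}|\,d\mu\ge\int|e|\,d\mu-2\eps .
\]
Since $N\to\infty$, every neighborhood of a point of $\supp\nu$ eventually
contains a selected point. So {\bf A2} examines frames that converge to the
frame of Lemma~\ref{L9}. Let $X_j$ be the set of points of $S$ inside the cell
corresponding to $F_j$. This cell eventually contains any given compact subset
of $\inte F_j$. Moreover, $V_{X_j}(u_j)$ is at least twice the sum of
$|\ip e{u_j}|$ over the edges of $M^*$ with both endpoints in $X_j$. Therefore
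\[
\sum_jV_{X_j}(u_j)\ge2L(M^*)-4\eps n-o(n).
\]
Replacing each $u_j$ by the nearest direction that {\bf A2} tries changes this
sum by $O(n/N)=o(n)$.

Fix an integer $i\ge2$ with $f\alpha/i\le\eps$. For large $n$, the algorithm
tries $\eta=1/i$. By Lemma~\ref{L6} and~\eqref{eq:hs}, the paths in these $f$
cells have total length at least $2L(M^*)-O(\eps n)-o(n)$, where the implied
constant is absolute. Inserting the exterior points only lengthens the cycle.
Since $\eps$ was arbitrary, \eqref{eq:goal} holds. Theorem~\ref{T2} is proved.

\medskip
\noindent\emph{Remark.}
Diffuseness is used to make the ends of tracks negligible, to supply the
vertices of the frame, and to bound the losses in Lemma~\ref{L6}. These
arguments do not cover sets concentrated near curves or in small clusters.
Whether the longest non-crossing Hamiltonian path admits a polynomial-time
approximation scheme on all point sets is left open.

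\begin{thebibliography}{99}

\bibitem{AGH99} M. Abellanas, J. Garc\'ia, G. Hern\'andez, M. Noy, and P. Ramos:
Bipartite embeddings of trees in the plane,
\emph{Discrete Applied Mathematics} {\bf 93} (1999), 141--148.

\bibitem{ARS95} N. Alon, S. Rajagopalan, and S. Suri:
Long non-crossing configurations in the plane,
\emph{Fundamenta Informaticae} {\bf 22} (1995), 385--394.

\bibitem{ABB24} G. Aloupis, A. Biniaz, P. Bose, J.-L. De Carufel, D. Eppstein,
A. Maheshwari, S. Odak, M. Smid, Cs. D. T\'oth, and P. Valtr:
Noncrossing longest paths and cycles,
\emph{Proc. 32nd Symposium on Graph Drawing and Network Visualization}, 2024;
arXiv:2410.05580.

\bibitem{Bi20} A. Biniaz:
Improved approximation ratios for two Euclidean maximum spanning tree problems,
arXiv:2010.03870.

\bibitem{CHK22} S. Cabello, M. Hoffmann, K. Klost, W. Mulzer, and J. Tkadlec:
Long plane trees,
\emph{Proc. 38th Symposium on Computational Geometry}, 2022, 23:1--23:17.

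\bibitem{DT10} A. Dumitrescu and Cs. D. T\'oth:
Long non-crossing configurations in the plane,
\emph{Proc. STACS 2010}, 311--322; arXiv:0909.4094.

\bibitem{HS92} J. Hershberger and S. Suri:
Applications of a semi-dynamic convex hull algorithm,
\emph{BIT} {\bf 32} (1992), 249--267.

\bibitem{HKRT08} F. Hurtado, M. Kano, D. Rappaport, and Cs. D. T\'oth:
Encompassing colored planar straight line graphs,
\emph{Computational Geometry: Theory and Applications} {\bf 39} (2008), 14--23.

\bibitem{La71} D. G. Larman:
A compact set of disjoint line segments in $E^3$ whose end set has positive
measure, \emph{Mathematika} {\bf 18} (1971), 112--125.

\bibitem{Me85} N. Megiddo:
Partitioning with two lines in the plane,
\emph{Journal of Algorithms} {\bf 6} (1985), 430--433.

\bibitem{SZ08} W. Steiger and J. Zhao:
Generalized ham-sandwich cuts for well separated point sets,
\emph{Proc. 20th Canadian Conference on Computational Geometry}, 2008.

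\end{thebibliography}
\end{document}
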